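\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title[Special degenerations of Fano $G$-varieties]{Special degenerations of Fano varieties with a reductive group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the equivariant special test configurations of a $\Q$-Fano variety under an arbitrary action of a connected reductive group. For this we attach to the action a log Fano pair, of dimension equal to the complexity, and prove that an invariant valuation is special exactly when its restriction to this pair is special or trivial. We deduce a characterization of the $\Q$-Fano varieties that are minimal for equivariant special degenerations, which answers a question of Delcroix.
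\end{abstract}

\maketitle

\section*{Introduction}

This article describes the equivariant special degenerations of a complex $\Q$-Fano variety $X$ acted on by a connected reductive group $G$. These are the equivariant test configurations whose central fiber is again $\Q$-Fano, and they suffice to test K-stability. Each non-trivial one comes from a $G$-invariant divisorial valuation, which is then called special. The problem is to decide which invariant valuations are special.

Let $B$ be a Borel subgroup of $G$. The transcendence degree of the field $\C(X)^B$ is the complexity of the action. Let $P\supset B$ be the parabolic subgroup stabilizing all the highest weight lines in the anticanonical ring of $X$, and let $\kappa$ be the sum of the roots of its unipotent radical. We single out the highest weight vectors of weight $m\kappa$ in degree $m$, and set
\[
Y=\mathrm{Proj}\bigoplus_{m\geq 0}H^0(X,-mK_X)^{(B)}_{m\kappa}.
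\]
These vectors can be read as pluri-anticanonical sections on $Y$. Their fixed part is a divisor $\Delta_Y$, and we call $(Y,\Delta_Y)$ the canonical quotient of $X$. Although it involves only one point of the moment polytope, it decides the problem.

\begin{thma}
Let $X$ be a $\Q$-Fano variety with an action of a connected reductive group $G$.
\begin{enumerate}
\item The canonical quotient $(Y,\Delta_Y)$ is a log Fano pair with function field $\C(X)^B$. The coefficients of $\Delta_Y$ are of the form $1-1/e$ with $e$ a positive integer.
\item A $G$-invariant divisorial valuation is special for $X$ if and only if its restriction to $\C(X)^B$ is either trivial or special for $(Y,\Delta_Y)$.
\end{enumerate}
\end{thma}

Now let $G$ be a Levi subgroup of $\Aut^0(X)$. Say that $X$ is \emph{minimal} if the central fiber of every $G$-equivariant special test configuration is isomorphic to $X$. In the introduction of \cite{Del20}, Delcroix asks which $\Q$-Fano varieties are minimal, and notes that the only examples known to him are the horospherical ones. We call an action horospherical if every stabilizer contains a maximal unipotent subgroup, without requiring an open orbit. Theorem~A gives the following answer.

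\begin{thmb}
Let $X$ be a $\Q$-Fano variety and $G$ a Levi subgroup of $\Aut^0(X)$. Then $X$ is minimal if and only if the action of $G$ is horospherical and
\[
\alpha(Y,\Delta_Y)\geq 1,
\]
where $\alpha$ is Tian's invariant, taken to be $+\infty$ when $Y$ is a point.
\end{thmb}

Theorem~A extends to every complexity results known in complexity at most one. In complexity zero, that is, for spherical varieties, Delcroix \cite{Del20} showed that all invariant divisorial valuations are special. Torus actions of complexity one were treated by Ilten and Süss \cite{IS17}, and Fano threefolds with an open $\mathrm{SL}_2$-orbit were studied by Rogers \cite{Rog}. The first part of Theorem~A is related to Futaki's theorem on smooth symplectic quotients of Fano manifolds \cite{Fut87}, and to the fact that GIT quotients of varieties of Fano type are of Fano type \cite{BGLM24}. We need the precise boundary, and give a direct proof.

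The proof uses the local structure theorem \cite{BLV86} and Zhuang's description of special valuations by log canonical places \cite{Xu21}. Its main step concerns an invariant log canonical linear system. We attach to it a Newton polytope and show, under a condition on the log canonical places, that $\kappa$ is an interior point and that the part of weight $\kappa$ is again log canonical. Criteria of this kind, where singularities are tested by the position of one weight in a Newton body, are due to Howald for monomial ideals \cite{How01} and to Delcroix for invariant metrics on group compactifications \cite{Del17}.

When $\alpha(Y,\Delta_Y)\geq 1$, we also find that K-polystability is equivalent to a barycenter condition, as in \cite{WZ04,Del20}, whatever the complexity. For torus actions with additional finite symmetries, sufficient conditions in terms of the alpha invariant of a quotient were given by Süss \cite{Sus13} and applied by Cable \cite{Cab}. We end with minimal Fano manifolds of every positive complexity.

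\section{Special valuations}

\subsection{Valuations and anticanonical sections}

All varieties are over $\C$. By a \emph{valuation} of a function field we mean either the trivial one or a \emph{divisorial} one, that is, $a\,\ord_E$ with $a\in\Q_{>0}$ and $E$ a prime divisor on a normal model. This class is stable under restriction to subfields.

Let $X$ be a variety of dimension $n$. A \emph{rational section of degree $m$} is a non-zero element of $(\bigwedge^n\mathrm{Der}_{\C}\,\C(X))^{\otimes m}$. It defines a rational section of $-mK_{X'}$ on every normal model $X'$. For such a section $s$ and $v=a\,\ord_E$, we set
\[
\hat v(s)=a\,(\ord_E(s)-m),
\]
where the order is computed on a model containing $E$. We set $\hat v(s)=0$ if $v$ is trivial, and $\hat v(0)=+\infty$. Then $\hat v(ss')=\hat v(s)+\hat v(s')$, and $\hat v=v$ in degree zero. If $(X,\Delta)$ is a pair and $\frac1m\dv(s)=\Delta+D$, then
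\begin{equation}\label{disc}
\frac1m\,\hat v(s)=v(D)-A_{X,\Delta}(v),
\end{equation}
where $A_{X,\Delta}$ is the log discrepancy.

\begin{defn}
A \emph{linear system} of degree $m>0$ is a non-zero finite dimensional $\C$-vector space $V$ of rational sections of degree $m$. We set $\hat v(V)=\min_{s\in V}\hat v(s)$. We say that $V$ is \emph{log canonical} (lc) if $\hat v(V)\leq 0$ for all $v$. Its \emph{lc places} are then the divisorial valuations with $\hat v(V)=0$. The same words apply to a single section.
\end{defn}

Uniqueness of lc places is always meant up to scaling.

Choose a log resolution of $V$, that is, a smooth projective model $X'$ on which $V$ has a base point free moving part and a fixed part $mF$ with simple normal crossing support. Then $\hat v(V)=-mA_{X',F}(v)$. Hence $V$ is lc if and only if the coefficients of $F$ are at most one, and its lc places are the monomial valuations along the components of coefficient one. Bertini's theorem gives the following.

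\begin{lem}\label{bertini}
If $V$ is lc of degree at least two, then a general element of $V$ is lc and has the same lc places as $V$.
\end{lem}

\subsection{Special test configurations}

A \emph{log Fano pair} is a projective klt pair $(X,\Delta)$, with $\Delta$ an effective $\Q$-divisor and $-(K_X+\Delta)$ ample. If $\Delta=0$, the variety $X$ is \emph{$\Q$-Fano}. We use special test configurations in the sense of \cite{LX14}, so their central fibers are log Fano.

A non-trivial special test configuration is determined by the restriction $v$ to $\C(X)$ of the order along its central fiber. This is a divisorial valuation, and the central fiber is the $\mathrm{Proj}$ of the graded ring associated with the filtration by $\hat v$ of the anticanonical ring (see \cite{Xu25}). The positive rational multiples of the valuations obtained in this way are called \emph{special}. The test configuration is equivariant under a group exactly when $v$ is invariant.

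We use the following theorem of Zhuang, see \cite[Theorem 4.12]{Xu21}, and \cite[Chapter 4]{Xu25} for pairs.

\begin{thm}\label{zhuang}
Let $v$ be a divisorial valuation on a log Fano pair $(X,\Delta)$. The following are equivalent.
\begin{enumerate}
\item The valuation $v$ is special.
\item There are effective $\Q$-divisors $D,D'\sim_{\Q}-(K_X+\Delta)$ such that $(X,\Delta+D)$ is lc with $v$ as its only lc place, and $v(D')>A_{X,\Delta}(v)$.
\item There are an effective $\Q$-divisor $D\sim_{\Q}-(K_X+\Delta)$ and a rational $t\in(0,1)$ such that $(X,\Delta+tD)$ is lc with $v$ as its only lc place.
\end{enumerate}
\end{thm}

Recall that $\alpha(X,\Delta)$ is the infimum of the thresholds $\mathrm{lct}(X,\Delta;D)$ over the effective $\Q$-divisors $D\sim_{\Q}-(K_X+\Delta)$.

\begin{cor}\label{alpha}
A log Fano pair admits a special valuation if and only if its alpha invariant is less than one.
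\end{cor}

\begin{proof}
Condition (3) gives $\alpha\leq t<1$. The converse is the usual tie-breaking argument. Assume that $\mathrm{lct}(X,\Delta;D)<1$. On a suitable log resolution $\pi$ of $(X,\Delta+D)$, write $-\pi^*(K_X+\Delta)\sim_{\Q}H+\sum b_iE_i$. Here the $E_i$ are the exceptional divisors and the strict transforms of the components of $\Delta+D$, the $b_i$ are general positive rationals, and $H$ is a general ample $\Q$-divisor with small coefficient. For a small rational $\epsilon>0$, the threshold of $(1-\epsilon)D+\epsilon\pi_*(H+\sum b_iE_i)$ is less than one and is computed by a single $E_i$.
\end{proof}

\section{Invariant valuations}

From now on $X$ is a $\Q$-Fano variety with an action of a connected reductive group $G$. In this section we compare log discrepancies on $X$ with log discrepancies on the field of Borel invariants.

\subsection{Local structure}

Fix a Borel subgroup $B$, with unipotent radical $U$ and maximal torus $T$. The group $G$ acts canonically on rational sections, hence on
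\[
R=\bigoplus_{m\geq0}R_m,\qquad R_m=H^0(X,-mK_X).
\]
By an \emph{eigenvector} we mean a rational section which is an eigenvector of $B$. In degree zero we say \emph{eigenfunction}. Let $M$ be the lattice of weights of eigenfunctions, let $M^{\vee}_{\Q}=\mathrm{Hom}(M,\Q)$, and let $\F=\C(X)^B$.

Let $I$ be the set of simple roots orthogonal to the weights of all the eigenvectors in $R$. Let $P=P^uL\supset B$ be the corresponding parabolic subgroup, with $L\supset T$, and let $\kappa$ be the sum of the roots of $P^u$. A weight orthogonal to $I$ is \emph{regular} if it is positive on the other simple coroots. The weight $\kappa$ is regular. Taking products, we see that $R$ contains \emph{regular eigenvectors}, that is, eigenvectors of positive degree and regular weight. The line spanned by such an eigenvector has stabilizer $P$.

\begin{lem}\label{fields}
Let $S\subset R$ be a $G$-stable graded subalgebra such that $\mathrm{Proj}\,S$ has function field $\C(X)$. Then $S^{P^u}=S^U$ is spanned by eigenvectors, and every eigenfunction is a ratio of two eigenvectors of $S$. Moreover, the eigenfunctions generate the field $\C(X)^{P^u}$.
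\end{lem}

\begin{proof}
The $P^u$-invariants of a simple submodule of $S$ form a simple $L$-module with highest weight orthogonal to $I$, hence a line. For a rational function $f$, the space $\{s\in S_m; fs\in S_m\}$ is non-zero for some $m$. If $f$ is an eigenfunction, this space is $B$-stable and so contains an eigenvector. If $f$ is $P^u$-invariant, it contains a non-zero $P^u$-invariant vector. The statements follow.
\end{proof}

We use the local structure theorem in the following form.

\begin{thm}[{\cite{BLV86}, \cite[Section 4]{Tim11}}]\label{lst}
Let $s\in R$ be a regular eigenvector and $W$ the $G$-module that it generates. There is a $P$-equivariant morphism from the open subset $\{s\neq0\}$ of $\PP(W^*)$ to $P/L\simeq P^u$.
\end{thm}

Consequently, let $X^{\circ}$ be a non-empty $P$-stable open subset of a $G$-equivariant birational model of $X$, on which the functions $s'/s$, $s'\in W$, are regular. Then
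\begin{equation}\label{product}
X^{\circ}\simeq P^u\times Z,
\end{equation}
where $Z$ is the fiber over the neutral element. It is an $L$-variety with function field $\C(X)^{P^u}$. We fix one morphism as in the theorem for each $s$, so that birationally the decomposition \eqref{product} depends only on $s$.

\subsection{Sections of weight $\kappa$}

Choose eigenfunctions $f_{\chi}$ of weight $\chi\in M$ with $f_{\chi+\chi'}=f_{\chi}f_{\chi'}$. Let $\mathbb{T}$ be the torus with character group $M$, and let $Y'$ be a model of $\F$. By Lemma~\ref{fields}, the variety $Z$ is birational to $\mathbb{T}\times Y'$, so $X$ is birational to $P^u\times\mathbb{T}\times Y'$.

Fix non-zero invariant polyvector fields of top degree $\theta_{P^u}$ and $\theta_{\mathbb{T}}$ on the two groups. To a rational section $\eta$ of degree $m$ on $Y'$ we associate the rational section
\[
\tilde\eta=\theta_{P^u}^{m}\otimes\theta_{\mathbb{T}}^{m}\otimes\eta
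\]
of degree $m$ on $X$. Another choice of $s$ or of the $f_{\chi}$ changes the decomposition by a map $(u,t,y)\mapsto(u\,h(t,y),t\,h'(y),y)$. Both groups are unimodular, so $\tilde\eta$ does not depend on these choices.

The group $L$ acts on the factor $P^u$ by conjugation and on $\mathbb{T}$ by translation. Hence $\tilde\eta$ is an eigenvector of weight $m\kappa$. Two eigenvectors of the same degree and weight differ by an element of $\F$. So $\eta\mapsto\tilde\eta$ is a multiplicative bijection from the rational sections of degree $m$ on $Y'$ to the eigenvectors of degree $m$ and weight $m\kappa$. In particular, the weight of any eigenvector of degree $m$ lies in $m\kappa+M$.

\subsection{Comparison of log discrepancies}

For a valuation $w$ of $\F$ and $\xi\in M^{\vee}_{\Q}$, define $w_{\xi}$ on $\C(X)^{P^u}$ by
\[
w_{\xi}\Big(\sum g_{\chi}f_{\chi}\Big)=\min_{\chi}\big(w(g_{\chi})+\langle\xi,\chi\rangle\big),\qquad g_{\chi}\in\F.
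\]
Every $T$-invariant valuation of $\C(X)^{P^u}$ is of this form, because each term of such a sum lies in the span of the $T$-orbit of the sum.

Given a regular eigenvector $s$, a valuation $a\,\ord_E$ of $\C(X)^{P^u}$ extends to $\C(X)$ as $a\,\ord_{P^u\times E}$, by means of \eqref{product}. The trivial valuation extends trivially. We call this the \emph{$s$-extension}. A valuation of $\C(X)$ is \emph{adapted} if it is the $s$-extension of some $w_{\xi}$ for some $s$.

\begin{prop}\label{key}
Each $w_{\xi}$ is trivial or divisorial. If $v$ is adapted and $w=v|_{\F}$, then
\[
\hat v(\tilde\eta)=\hat w(\eta)
\]
for every rational section $\eta$ on $Y'$.
\end{prop}

\begin{proof}
Assume that $w=a\,\ord_F$. Take $Y'$ smooth and containing $F$, with étale coordinates $y_1,\ldots,y_c$ such that $F=\{y_1=0\}$. The ray through $(a,\xi)$ defines a toric partial compactification of $\C^*\times\mathbb{T}$, which maps to $\C$. Its base change by $y_1:Y'\to\C$ is a smooth model of $\C(X)^{P^u}$ with one boundary divisor, and $w_{\xi}$ is a multiple of the order along this divisor.

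Let $\eta_0=y_1\partial_{y_1}\wedge\partial_{y_2}\wedge\cdots\wedge\partial_{y_c}$. The section $\theta_{\mathbb{T}}\otimes\eta_0$ vanishes to order exactly one along the boundary divisor, and $\theta_{P^u}$ vanishes nowhere. Thus $\hat v(\tilde\eta_0)=0=\hat w(\eta_0)$. Any $\eta$ can be written $g\eta_0^m$ with $g\in\F$, and the formula follows.

If $w$ is trivial and $\xi\neq0$, the same argument applies with the partial compactification of $\mathbb{T}$ defined by $\xi$. If $v$ is trivial there is nothing to prove.
\end{proof}

\begin{prop}\label{invariant}
A $G$-invariant valuation $v$ of $\C(X)$ is adapted, and is determined by its values on eigenfunctions. The function $\hat v$ is constant on the non-zero elements of each simple submodule of $R_m$.
\end{prop}

\begin{proof}
The subspaces $\{\hat v\geq b\}$ of $R_m$ are $G$-stable, which gives the last statement. Fix a regular eigenvector $s$, and assume $v$ non-trivial. Blowing up its centers repeatedly, we can write $v=a\,\ord_E$, with $E$ a $G$-stable prime divisor on a normal equivariant model. The functions $s'/s$, for $s'$ in the module generated by $s$, have no pole along $E$. The open set $X^{\circ}$ on which they are all regular is $P$-stable and meets $E$. By \eqref{product}, we have $E\cap X^{\circ}=P^u\times E'$ for a $T$-stable prime divisor $E'\subset Z$. So $v$ is the $s$-extension of some $w_{\xi}$. The same $s$ serves for all $v$, and $w_{\xi}$ is determined by its values on eigenfunctions.
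\end{proof}

\section{Newton polytopes}

In this section we attach a polytope to an invariant linear system and locate $\kappa$ in it. Applied to a complete anticanonical system, this yields the canonical quotient.

\subsection{Newton polytope of a linear system}

Let $V\subset R_m$ be a $G$-stable linear system which defines a birational map, and let $S\subset R$ be the subalgebra that it generates. The algebra $S^U$ is finitely generated, by the theorem of Hadziev and Grosshans (see \cite{Tim11}).

\begin{defn}
The \emph{Newton polytope} $N(V)$ is the convex hull of the points $\lambda/d$, where $\lambda$ is the weight of an eigenvector of degree $d>0$ in $S$.
\end{defn}

It is a rational polytope in the affine space $\kappa+M_{\mathbb{R}}$. It has non-empty interior in this space by Lemma~\ref{fields}, and interiors will always be taken there. Taking monomials in generators of $S^U$, we see that each rational point of $N(V)$ comes from an eigenvector of $S$.

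Let $S^{\kappa}_d\subset S_d$ be the $B$-eigenspace of weight $d\kappa$. The algebra $S^{\kappa}=\bigoplus S^{\kappa}_d$ is the ring of invariants of a torus acting on $S^U$, so it is finitely generated. We define $R^{\kappa}$ in the same way. Through $\eta\mapsto\tilde\eta$, we regard $S_d^{\kappa}$ and $R_d^{\kappa}$ as spaces of rational sections on $Y'$.

\begin{lem}\label{divide}
Assume that $\kappa\in\mathrm{Int}(N(V))$. For every eigenvector $s\in R$, there are $k\geq1$ and an eigenvector $s'\in S$ of positive degree such that $s^ks'\in R^{\kappa}$.
\end{lem}

\begin{proof}
Write the weight of $s$ as $\deg(s)\kappa+\chi$. For a small rational $\epsilon>0$, the point $\kappa-\epsilon\chi$ comes from an eigenvector $s'\in S$. After raising $s'$ to a power, $k=\epsilon\deg(s')$ is an integer, and it has the required property.
\end{proof}

\begin{lem}\label{center}
Let $s\in S_d$ be a regular eigenvector. Assume that $w_{\xi}(s'/s^k)\geq0$ for all $k$ and all eigenvectors $s'\in S_{kd}$. Then the $s$-extension $v$ of $w_{\xi}$ satisfies
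\[
\frac1d\,\hat v(s)=\frac1m\,\hat v(V).
\]
\end{lem}

\begin{proof}
Apply \eqref{product} to the affine chart $X^{\circ}=\{s\neq0\}$ of $\mathrm{Proj}\,S$. The ring $\C[Z]=\C[X^{\circ}]^{P^u}$ is spanned by the functions $s'/s^k$. So $w_{\xi}$ is non-negative on $\C[Z]$, and $v$ is non-negative on $\C[X^{\circ}]=\C[P^u]\otimes\C[Z]$. Hence $\hat v(s)=\hat v(S_d)$. Finally $S_d=V^{d/m}$, so $\hat v(S_d)=\frac dm\hat v(V)$.
\end{proof}

\subsection{Log canonical linear systems}

\begin{prop}\label{newton}
Assume that $V$ is lc and that none of its lc places is trivial on $\F$. Then:
\begin{enumerate}
\item $\kappa\in\mathrm{Int}(N(V))$;
\item for sufficiently divisible $d$, the linear system $S^{\kappa}_d$ on $Y'$ is lc, and each of its lc places is the restriction of an lc place of $V$.
\end{enumerate}
\end{prop}

\begin{proof}
If $M=0$, then $N(V)=\{\kappa\}$ and (1) holds. Otherwise, suppose that $\kappa$ is not an interior point. Then some facet of $N(V)$ is defined by an inequality
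\[
\ell(p):=\langle\xi,p-\kappa\rangle-b\geq0,\qquad 0\neq\xi\in M^{\vee}_{\Q},\quad b\geq0.
\]

We claim that the relative interior of this facet consists of regular weights. Let $\beta\notin I$ be a simple root. The coroot $\beta^{\vee}$ is non-negative on $N(V)$. If it vanished on the facet, it would be a non-negative multiple of $\ell$ on $\kappa+M_{\mathbb{R}}$. This is impossible, since $\langle\beta^{\vee},\kappa\rangle>0$ and $\ell(\kappa)\leq0$. The claim follows.

There is thus a regular eigenvector $s\in S_d$ whose weight $\lambda$ satisfies $\ell(\lambda/d)=0$. Let $w$ be the trivial valuation of $\F$. As $\ell\geq0$ on $N(V)$, Lemma~\ref{center} applies to $w_{\xi}$. Let $v$ be its $s$-extension, which is non-trivial. Writing $s=f_{\lambda-d\kappa}\,\tilde\eta$ and using Proposition~\ref{key}, we get
\[
\frac1m\,\hat v(V)=\frac1d\,\hat v(s)=\langle\xi,\lambda/d-\kappa\rangle=b\geq0.
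\]
So $v$ is an lc place of $V$ which is trivial on $\F$. This contradiction proves (1).

By (1), we can choose $d$ such that $S^{\kappa}_d\neq0$ and $S^{\kappa}_{kd}=(S^{\kappa}_d)^k$ for all $k$. Let now $w$ be any valuation of $\F$. Choose $s=\tilde\eta\in S^{\kappa}_d$ such that $\hat w(\eta)$ is minimal. It is a regular eigenvector. Consider the algebra $\C[Z]$ of the proof of Lemma~\ref{center}. By the choice of $d$ and $s$, the valuation $w$ is non-negative on its part of weight zero.

Let $g_1,\ldots,g_l$ be eigenfunctions generating $\C[Z]$, with weights $\chi_1,\ldots,\chi_l$. The system
\[
w_0(g_i)+\langle\xi,\chi_i\rangle\geq0,\qquad 1\leq i\leq l,
\]
has a solution $\xi\in M^{\vee}_{\Q}$. Otherwise Farkas' lemma would give integers $a_i\geq0$ with $\sum a_i\chi_i=0$ and $\sum a_iw_0(g_i)<0$, and $w$ would be negative on the function $\prod g_i^{a_i}$ of weight zero.

Lemma~\ref{center} applies to $w_{\xi}$. Its $s$-extension $v$ restricts to $w$, and Proposition~\ref{key} gives
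\[
\frac1d\,\hat w(S^{\kappa}_d)=\frac1d\,\hat w(\eta)=\frac1d\,\hat v(s)=\frac1m\,\hat v(V)\leq0.
\]
If $w$ is non-trivial and equality holds, then $v$ is an lc place of $V$.
\end{proof}

\subsection{The canonical quotient}

Take $V=R_m$ with $m$ so divisible that $-mK_X$ is very ample and $S=\bigoplus_kR_{km}$. Then $N(V)$ is the moment polytope of $X$. Since $X$ is klt, we have $\hat v(V)=-mA_X(v)<0$ for all divisorial $v$. Hence Proposition~\ref{newton} applies, and $\kappa$ is in the interior of the moment polytope.

Set $Y=\mathrm{Proj}\,R^{\kappa}$. It is normal, because $R^{\kappa}$ is a ring of invariants in the normal ring $R$. Its function field is $\F$. Indeed, a non-zero $g\in\F$ is a ratio $s_1/s_2$ of eigenvectors of $R$ with the same degree and weight, and by Lemma~\ref{divide} we may multiply both by an eigenvector so that they lie in $R^{\kappa}$.

For sufficiently divisible $d$, the space $R^{\kappa}_d$ generates an ample invertible sheaf of rational sections of $-dK_Y$, and is its space of global sections. We write this sheaf as $\mathcal{O}_Y(-d(K_Y+\Delta_Y))$. In other words, $\Delta_Y=\frac1d\dv(\eta)$ on the affine chart $Y_{\eta}$ defined by $\tilde\eta\in R^{\kappa}_d$. The $\Q$-divisor $\Delta_Y$ does not depend on $d$.

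\begin{defn}
The pair $(Y,\Delta_Y)$ is the \emph{canonical quotient} of $X$.
\end{defn}

\begin{thm}\label{quotient}
The canonical quotient is a log Fano pair. The coefficient of a prime divisor $F\subset Y_{\eta}$ in $\Delta_Y$ is $1-1/e$, where $e$ is the multiplicity, in the pull-back of $F$, of any prime divisor of $\{\tilde\eta\neq0\}\subset X$ that dominates $F$.
\end{thm}

\begin{proof}
The divisor $-(K_Y+\Delta_Y)$ is ample by construction. For a divisorial valuation $w$, formula \eqref{disc} gives $A_{Y,\Delta_Y}(w)=-\frac1d\hat w(R^{\kappa}_d)$. This is positive by Proposition~\ref{newton}, since $V$ has no lc place.

It remains to compute the coefficients, which will show that $\Delta_Y$ is effective. By \eqref{product} we have $\{\tilde\eta\neq0\}\simeq P^u\times Z$, and $\C[Y_{\eta}]=\C[Z]^T$. So $Z\to Y_{\eta}$ is surjective. As $F$ is principal at its generic point, some prime divisor $E\subset Z$ dominates $F$. Any such $E$ is a component of the preimage of $F$, hence is $T$-stable. The valuation $v=\ord_{P^u\times E}$ is therefore adapted, and it restricts to $e\,\ord_F$. Since $\tilde\eta$ does not vanish along $P^u\times E$, Proposition~\ref{key} gives
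\[
-d=\hat v(\tilde\eta)=e\,(\ord_F(\eta)-d).
\]
Thus $\frac1d\ord_F(\eta)=1-1/e$.
\end{proof}

This proves the first part of Theorem~A.

\section{Equivariant special test configurations}

We now prove the second part. Throughout this section, $v$ is a $G$-invariant divisorial valuation and $w=v|_{\F}$. We use the $G$-stable spaces
\[
V_m=\{s\in R_m;\ \hat v(s)\geq0\}.
\]
By Propositions~\ref{key} and~\ref{invariant}, we have $\hat v(\tilde\eta)=\hat w(\eta)$ for all $\eta$.

\subsection{From $X$ to the quotient}

\begin{prop}\label{down}
If $v$ is special and $w$ is non-trivial, then $w$ is special for $(Y,\Delta_Y)$.
\end{prop}

\begin{proof}
Let $D$ and $t$ be given by Theorem~\ref{zhuang}(3). For sufficiently divisible $m$, the divisor $mtD$ is cut out by a section $s_D\in R_{tm}$, and $R_{(1-t)m}$ is very ample. For any valuation $v'$ we have
\[
\hat v'(s_DR_{(1-t)m})=m\big(t\,v'(D)-A_X(v')\big)\leq0,
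\]
with equality exactly for the multiples of $v$. Hence $V_m$ contains $s_DR_{(1-t)m}$. It follows that $V_m$ defines a birational map, is lc, and has $v$ as its only lc place. As $w$ is non-trivial, Proposition~\ref{newton} applies to $V_m$.

Let $S$ be the algebra generated by $V_m$. For sufficiently divisible $d$, the system $S^{\kappa}_d$ is lc and has no lc place other than $w$. Since $\hat v\geq0$ on $S_d$, the valuation $w$ is an lc place. By Lemma~\ref{bertini}, a general element $\eta$ of this system has the same properties. Write $\frac1d\dv(\eta)=\Delta_Y+D_Y$. Then $D_Y$ is effective because $\tilde\eta\in R^{\kappa}$, and $(Y,\Delta_Y+D_Y)$ is lc with $w$ as its only lc place.

Next, $\hat v(s_D)=m(1-t)A_X(v)>0$. So the $G$-stable subspace $\{\hat v>0\}$ of $R_{tm}$ is non-zero and contains an eigenvector $s$. Lemma~\ref{divide}, applied to $V_m$, gives an element $\tilde\eta'=s^ks'$ of $R^{\kappa}$ with $s'\in S$. Then $\hat w(\eta')=k\hat v(s)+\hat v(s')>0$. By \eqref{disc}, the section $\eta'$ defines an effective $\Q$-divisor $D'_Y\sim_{\Q}-(K_Y+\Delta_Y)$ with $w(D'_Y)>A_{Y,\Delta_Y}(w)$. We conclude by Theorem~\ref{zhuang}(2).
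\end{proof}

\subsection{From the quotient to $X$}

\begin{lem}\label{balance}
Assume that $w$ is trivial or special. For every eigenvector $s\in R$ there is an eigenvector $s'\in R$ such that $ss'\in R^{\kappa}$ and $\hat v(ss')=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{divide}, the section $s$ divides some eigenvector $\sigma\in R^{\kappa}$. If $w$ is trivial, then $\hat v(\sigma)=0$. If $w$ is special, then $R^{\kappa}$ contains an eigenvector with $\hat v>0$ by Theorem~\ref{zhuang}(2), and one with $\hat v<0$ because $(Y,\Delta_Y)$ is klt. We multiply a positive power of $\sigma$ by a suitable power of one of them.
\end{proof}

\begin{prop}\label{up}
If $w$ is trivial or special for $(Y,\Delta_Y)$, then $v$ is special.
\end{prop}

\begin{proof}
We first choose finitely many sections. There is an element $s_0=\tilde\eta_0$ of $R^{\kappa}$, of positive degree, such that $\eta_0$ is lc and its lc places are exactly the non-trivial multiples of $w$. This follows from Theorem~\ref{zhuang}(2) if $w$ is special, and from Theorem~\ref{quotient} and Lemma~\ref{bertini} if $w$ is trivial. In both cases $\hat v(s_0)=0$.

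Since $A_X(v)>0$, Proposition~\ref{invariant} shows that some eigenvector $s_-\in R$ has $\hat v(s_-)<0$. Lemma~\ref{balance} gives an eigenvector $s_+\in R$ with $\hat v(s_+)=-\hat v(s_-)>0$.

Take the multiplicative group of all eigenvectors, of all integer degrees, modulo the subgroup $\{g\in\F^*;w(g)=0\}$. Let $\Lambda$ be the tensor product of this quotient with $\Q$. The class of an eigenvector is determined by its degree, its weight and the value of $\hat v$. So $\Lambda$ has finite dimension, and $\hat v$ is a non-zero linear form on it. By Lemma~\ref{fields}, the eigenvectors of $R$ span $\Lambda$.

For each eigenvector $s\in R$, the function $\hat v$ vanishes on the product of a positive power of $s$ with a power of $s_+$ or $s_-$. It also vanishes on $s_+s_-$. Hence $\Lambda$ is spanned by $s_+$ and the eigenvectors of $R$ on which $\hat v$ vanishes. We can thus choose eigenvectors $s_1,\ldots,s_l\in R$ which span the hyperplane $\ker\hat v\subset\Lambda$. By Lemma~\ref{balance}, there are eigenvectors $s_i'\in R$ with $s_is_i'\in R^{\kappa}$ and $\hat v(s_i')=0$.

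Let $m\geq2$ be a multiple of all the non-zero degrees of the sections $s_0$, $s_+$, $s_i$, $s_i'$. Then $V_m$ contains a power of each non-constant one, and $\hat v(V_m)=0$.

\emph{Claim.} A $G$-invariant divisorial valuation $v'$ with $\hat v'(V_m)\geq0$ is a multiple of $v$.

Indeed, $\hat v'$ is non-negative on all the chosen sections. Let $w'=v'|_{\F}$. We have $\hat w'(\eta_0)=\hat v'(s_0)\geq0$, so $w'=aw$ for some $a\geq0$. In particular $\hat v'$ defines a linear form on $\Lambda$. Proposition~\ref{key} shows that $\hat v'=a\hat v$ on the eigenvectors of $R^{\kappa}$, so
\[
\hat v'(s_i)+\hat v'(s_i')=a\,\hat v(s_is_i')=0.
\]
Both terms on the left are non-negative, hence $\hat v'(s_i)=0$ for all $i$. It follows that $\hat v'=b\hat v$ on $\Lambda$, and evaluation at $s_+$ gives $b\geq0$. The invariant valuations $v'$ and $bv$ agree on eigenfunctions, so they are equal by Proposition~\ref{invariant}. This proves the claim.

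Now take a $G$-equivariant log resolution of $V_m$, with fixed part $mF$. The components of $F$ are $G$-stable, because $G$ is connected. By the claim, the order along a component of coefficient at least one is a multiple of $v$, and this coefficient is exactly one. So $V_m$ is lc with $v$ as its only lc place. By Lemma~\ref{bertini}, a general element of $V_m$ gives the divisor $D$ of Theorem~\ref{zhuang}(2). The section $s_+$ gives the divisor $D'$. Hence $v$ is special.
\end{proof}

Propositions~\ref{down} and~\ref{up} complete the proof of Theorem~A.

\section{Minimal Fano varieties}

We first prove Theorem~B. We then derive the barycenter criterion, spell out the case of complexity one, and give examples.

\subsection{General criterion}

A $G$-invariant valuation is \emph{central} if it is trivial on $\F$. By Proposition~\ref{invariant}, it is determined by the element $\xi\in M^{\vee}_{\Q}$ such that $v(f_{\chi})=\langle\xi,\chi\rangle$. Let $\mathcal{V}$ be the set of these elements. Let $R_{m,\lambda}\subset R_m$ be the isotypic component of highest weight $\lambda$. For the central valuation $v$ given by $\xi$, Propositions~\ref{key} and~\ref{invariant} show that
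\begin{equation}\label{central}
\hat v=\langle\xi,\lambda-m\kappa\rangle\quad\text{on }R_{m,\lambda}\setminus\{0\}.
\end{equation}
The existence of invariant valuations is provided by a theorem of Knop.

\begin{thm}[{\cite{Kno93}, \cite[Sections 20 and 21]{Tim11}}]\label{knop}
Every divisorial valuation of $\F$ is the restriction of a $G$-invariant divisorial valuation of $\C(X)$. The set $\mathcal{V}$ is a convex polyhedral cone which spans $M^{\vee}_{\Q}$.
\end{thm}

Together with Theorem~A and Corollary~\ref{alpha}, this gives the following.

\begin{cor}\label{onlycentral}
Every non-trivial central valuation is special. These are the only $G$-invariant special valuations if and only if $\alpha(Y,\Delta_Y)\geq1$.
\end{cor}

Let $\mathcal{Z}\subset M^{\vee}_{\Q}$ be the subspace spanned by the one parameter subgroups of the center of $G$. These subgroups define product test configurations, and $\mathcal{Z}\subset\mathcal{V}$.

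\begin{lem}\label{isom}
Assume that $G$ is a Levi subgroup of $\Aut^0(X)$. The central fiber $X_0$ associated with a $G$-invariant special valuation $v$ is isomorphic to $X$ if and only if $v$ is central and lies in $\mathcal{Z}$.
\end{lem}

\begin{proof}
The condition is clearly sufficient. Assume that $X_0\simeq X$. The image of $G\times\C^*$ in $\Aut(X_0)$ is connected and reductive, so its dimension is at most $\dim G$. The kernel $H$ of the action thus has positive dimension.

The $G$-modules $\mathrm{gr}_vR_m$ and $R_m$ are isomorphic. An element of $G$ acting trivially on $X_0$ acts by scalars on them for divisible $m$, and so is the neutral element. Hence $H$ embeds in $\C^*$ by the second projection. It is then a normal torus, hence central, and has the form $\{(\zeta(t),t)\}$ for a one parameter subgroup $\zeta$ of the center of $G$.

Since $H$ acts by scalars on $\mathrm{gr}_vR_m$, the difference $\hat v(s_1)-\hat v(s_2)$, for eigenvectors $s_1,s_2\in R_m$ of weights $\lambda_1,\lambda_2$, is a fixed rational multiple of $\langle\zeta,\lambda_1-\lambda_2\rangle$. By Lemma~\ref{fields}, this says that $v$ is central and lies in $\mathcal{Z}$.
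\end{proof}

\begin{lem}\label{horo}
Assume that $G$ is a Levi subgroup of $\Aut^0(X)$. Then $\mathcal{Z}=M^{\vee}_{\Q}$ if and only if the action is horospherical.
\end{lem}

\begin{proof}
Unipotent groups have no non-trivial characters, so the action on $X$ is horospherical if and only if the action on $\mathrm{Spec}\,R$ is. By \cite{Pop87} (see also \cite[Section 7]{Tim11}), this holds if and only if
\begin{equation}\label{grading}
R_{m,\lambda}\,R_{m',\lambda'}\subset R_{m+m',\lambda+\lambda'}
\end{equation}
for all indices.

If $\mathcal{Z}=M^{\vee}_{\Q}$, two highest weights occurring in the same degree coincide as soon as they agree on the center of $G$, because their difference lies in $M$. The product in \eqref{grading} has a single central character and contains an eigenvector of weight $\lambda+\lambda'$. So \eqref{grading} holds.

Conversely, \eqref{grading} defines an action of $T$ on the algebra $R$, by the character $\lambda$ on $R_{m,\lambda}$. Its image in $\Aut(X)$ is a torus commuting with $G$. As $G$ is a maximal connected reductive subgroup, this torus lies in the center of $G$. It acts on $f_{\chi}$ by $\chi$, so $\mathcal{Z}=M^{\vee}_{\Q}$.
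\end{proof}

\begin{proof}[Proof of Theorem~B]
By Lemma~\ref{isom} and Corollary~\ref{onlycentral}, the variety $X$ is minimal if and only if $\alpha(Y,\Delta_Y)\geq1$ and $\mathcal{V}\subset\mathcal{Z}$. Since $\mathcal{V}$ spans $M^{\vee}_{\Q}$, the second condition means that $\mathcal{Z}=M^{\vee}_{\Q}$. We conclude by Lemma~\ref{horo}.
\end{proof}

\subsection{K-stability}

Let $G$ again be any connected reductive group acting on $X$. The Duistermaat--Heckman barycenter of the moment polytope is
\[
\mathrm{bar}(X)=\lim_{m\to\infty}\sum_{\lambda}\frac{\dim R_{m,\lambda}}{\dim R_m}\cdot\frac{\lambda}{m},
\]
where $m$ runs through sufficiently divisible integers.

\begin{cor}\label{bary}
Assume that $\alpha(Y,\Delta_Y)\geq1$. Then $X$ is K-semistable if and only if
\[
\langle\xi,\kappa-\mathrm{bar}(X)\rangle\geq0\quad\text{for all }\xi\in\mathcal{V}.
\]
It is K-polystable if and only if, in addition, equality holds only when $-\xi\in\mathcal{V}$.
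\end{cor}

\begin{proof}
Both properties can be tested on $G$-equivariant special test configurations \cite{LX14,Zhu21}. By Corollary~\ref{onlycentral}, these correspond to central valuations. The Futaki invariant of the one defined by $v$ is a positive multiple of $A_X(v)-S_X(v)$, where $S_X(v)$ is the expected order of vanishing \cite{Fuj19,Li17}. By \eqref{disc} and \eqref{central}, this number is $\langle\xi,\kappa-\mathrm{bar}(X)\rangle$.

It remains to see that the test configuration is a product exactly when $-\xi\in\mathcal{V}$. If $\xi$ and $-\xi$ both lie in $\mathcal{V}$, then \eqref{central} defines a grading of the algebra $R$, so the test configuration is a product. Conversely, assume that the filtration by $\hat v$ comes from a one parameter subgroup of $\Aut(X)$. The reductive group $G$ preserves the filtration, so after a conjugation preserving the filtration we may assume that this subgroup commutes with $G$. By \eqref{central} it acts on each $R_{m,\lambda}$ by scalars, and its inverse defines the central valuation $-\xi$.
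\end{proof}

\subsection{Complexity one}

In complexity one, Theorem~\ref{quotient} shows that $Y=\PP^1$ and $\Delta_Y=\sum(1-1/e_i)p_i$, with $e_i\geq2$ and $\deg\Delta_Y<2$. There are at most three points $p_i$, which we call marked.

\begin{cor}
Assume that the action has complexity one. A $G$-invariant valuation which restricts to a positive multiple of $\ord_p$ is special if and only if there is at most one marked point other than $p$. If $G$ is a Levi subgroup of $\Aut^0(X)$, then $X$ is minimal if and only if the action is horospherical and there are three marked points.
\end{cor}

\begin{proof}
Let $b$ be the coefficient of $p$ in $\Delta_Y$. By Theorem~\ref{zhuang}(3), the valuation $\ord_p$ is special if and only if $1-b<2-\deg\Delta_Y$. This means that the other coefficients, which lie in $[1/2,1)$, have sum less than one. Now apply Theorems~A and~B.
\end{proof}

\subsection{Examples}

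\begin{exa}
For $2\leq e\leq n$, consider the hypersurface
\[
X_{n,e}=\{x_0y_0^e+\cdots+x_ny_n^e=0\}\subset\PP^n\times\PP^n.
\]
It is a projective bundle over the second factor, and a Fano manifold with $-K=\mathcal{O}(n,n+1-e)$. The group $\Aut^0(X_{n,e})$ acts on both factors and preserves the span of the $y_i^e$, hence also their Jacobian divisor. It is therefore the $n$-dimensional torus acting by $(x_i,y_i)\mapsto(t_i^{-e}x_i,t_iy_i)$. The complexity is $n-1$ and $\kappa=0$.

Set $z_i=x_iy_i^e$. By adjunction, the invariant sections of $-mK$ are spanned by the monomials $\prod_i(x_iy_i)^mz_i^{-c_i}$ with $\sum c_i=m$ and $c_i\leq m/e$. If $e$ divides $m$, they are the products of $\prod x_i^{m-m/e}$ with the forms of degree $m(n+1-e)/e$ in the $z_i$. So $Y=\{\sum z_i=0\}\simeq\PP^{n-1}$. By Theorem~\ref{quotient}, each hyperplane $H_i=\{z_i=0\}$ has coefficient $1-1/e$, and a comparison of degrees gives
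\[
\Delta_Y=\Big(1-\frac1e\Big)(H_0+\cdots+H_n).
\]

A multiple of $H_0$ shows that $\alpha(Y,\Delta_Y)\leq1/(n+1-e)$, so $X_{n,e}$ is not minimal for $e<n$. For $e=n$, an effective $D\sim_{\Q}-(K_Y+\Delta_Y)$ has degree $1/n$. The divisor $\Delta_Y+D$ is then a convex combination of $\sum H_i$, which has simple normal crossings, and of $nD$, which has degree one. Both are lc, so $\alpha(Y,\Delta_Y)=1$.
\end{exa}

\begin{cor}
For every $n\geq2$, the Fano manifold $X_{n,n}$ is minimal and has complexity $n-1$ under $\Aut^0(X_{n,n})$. It admits a Kähler-Einstein metric.
\end{cor}

\begin{proof}
A torus action is horospherical, so Theorem~B applies. The symmetric group permuting the indices has no non-zero fixed vector in $M_{\mathbb{R}}$, so $\mathrm{bar}(X_{n,n})=0$. As $\mathcal{V}=M^{\vee}_{\Q}$, Corollary~\ref{bary} shows that $X_{n,n}$ is K-polystable. It is then Kähler-Einstein by \cite{DS16}.
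\end{proof}

For $n=2$ and $n=3$, these metrics were found in \cite{Sus13} and \cite{Cab} respectively.

\begin{exa}
Let $G$ be semisimple, let $\Gamma\subset G$ be a finite subgroup, and let $X$ be any $\Q$-Fano equivariant compactification of $G/\Gamma$. Then $P=B$ and $\F=\C(B\backslash G)^{\Gamma}$. Since $B$ acts freely on $G$, an element $\tilde\eta\in R^{\kappa}$ gives a $\Gamma$-invariant regular pluri-anticanonical section $\eta$ on the flag manifold $B\backslash G$.

Assume that every $\Gamma$-invariant effective anticanonical $\Q$-divisor on the flag manifold is lc. Log canonicity is preserved by finite crepant quotients, so $\alpha(Y,\Delta_Y)\geq1$. Hence all invariant special valuations of $X$ are central, and Corollary~\ref{bary} decides its K-polystability. For $G=\mathrm{SL}_2(\C)$, the assumption holds whenever $\Gamma$ is not cyclic, since $\Gamma$ then has no fixed point on $\PP^1$.
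\end{exa}

\end{document}
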